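\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\LiA}{Li_A}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Span}{Span}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
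\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sint}{{\textstyle\int}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A polynomial basis of individual multiple zeta values\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai recently showed that Thakur's multiple zeta values span a polynomial algebra $\cZ$ over $\bbF_q(\theta)$. His generators are linear combinations of such values, and he asked for a combinatorially described polynomial basis made of individual values. We construct one for every $q$. It consists of $\zeta_A(q-1)$ and the values indexed by the $p^i$-fold repetitions of Lyndon words in an explicit alphabet of tuples, where $p$ is the characteristic. In weights prime to $p$, the Lyndon words in $\{1,\ldots,q\}$ may be used instead.

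The proof is by summation by parts on truncated sums. Its only transcendence inputs are Chang's grading theorem and the dimension formula of Chang--Chen--Mishiba and Im--Kim--Le--Ngo Dac--Pham. In particular, it gives another proof that $\cZ$ is a polynomial algebra.
\end{abstract}

\section{Introduction}
\subsection{Background}

The algebraic relations among the real multiple zeta values are still unknown, but those among their motivic versions are understood. By a theorem of Brown \cite{Brown}, the motivic values form a polynomial algebra on the values indexed by Lyndon words in the letters $2$ and $3$. This paper proves a result of the same kind for function fields, where it applies to the values themselves.

Fix a power $q=p^e$ of a prime $p$, and put $A=\bbF_q[\theta]$, $K=\bbF_q(\theta)$ and $K_\infty=\bbF_q(\!(1/\theta)\!)$. A \emph{tuple} is a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_r)$ of positive integers. It has depth $\dep(\fs)=r$ and weight $\wt(\fs)=s_1+\cdots+s_r$. Thakur \cite{Thakur2004} attached to $\fs$ the multiple zeta value (MZV)
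\[
\zeta_A(\fs)=\sum_{\substack{h_1,\ldots,h_r\in A\text{ monic}\\ \deg h_1>\cdots>\deg h_r}}\frac{1}{h_1^{s_1}\cdots h_r^{s_r}}\in K_\infty .
\]
The values of depth one go back to Carlitz \cite{Carlitz}, and their algebraic relations were found by Chang and Yu \cite{CY}. We also need the Carlitz multiple polylogarithm values \cite{Chang}
\[
\LiA(\fs)=\sum_{n_1>\cdots>n_r\ge0}\frac{1}{\ell_{n_1}^{s_1}\cdots\ell_{n_r}^{s_r}},\qquad \ell_n=\prod_{i=1}^n(\theta-\theta^{q^i}).
\]
Both values are $1$ for the empty tuple.

Write $\cZ_w$ for the $K$-span of the MZVs of weight $w$, and $\cZ$ for the sum of these spaces. Thakur \cite{Thakur2010} showed that $\cZ_v\cZ_w\subset\cZ_{v+w}$. Let $[q]^\bullet$ be the set of tuples whose entries are at most $q$. The \emph{Todd--Thakur tuples} are the elements of $[q]^\bullet$ that do not end in $q$. After conjectures of Todd \cite{Todd} and Thakur, and work of Ngo Dac \cite{ND}, the linear structure of $\cZ$ was settled as follows.

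\begin{theorem}[Chang \cite{Chang}; Chang--Chen--Mishiba \cite{CCM}; Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP}]\label{thm_linear}
We have $\cZ=\bigoplus_{w\ge0}\cZ_w$. The space $\cZ_w$ is also the $K$-span of the $\LiA(\fs)$ of weight $w$. The MZVs indexed by Todd--Thakur tuples form a $K$-basis of $\cZ$, so that
\begin{equation}\label{eq_hilbert}
\sum_{w\ge0}(\dim_K\cZ_w)X^w=\frac{1-X^q}{\Delta(X)},\qquad \Delta(X)=1-X-\cdots-X^q .
\end{equation}
\end{theorem}

Write the series \eqref{eq_hilbert} as $\prod_{n\ge1}(1-X^n)^{-a_n}$. The closest earlier result on the multiplicative structure is the following.

\begin{theorem}[{Lai \cite[Theorem 1.6]{Lai}}]\label{thm_Lai}
The $K$-algebra $\cZ$ is a polynomial algebra with $a_n$ generators of weight $n$ for each $n\ge1$.
\end{theorem}

Each of Lai's generators of weight $n$ is an explicit linear combination of all the Todd--Thakur values of that weight. His results imply that some set of MZVs is a polynomial basis, but they do not identify such a set. He asked for an explicit one with a simple combinatorial description \cite[Question 1.8]{Lai}. Partial results of Ngo Dac, Nguyen Chu and Pham, based on Lyndon words, are reported in \cite[\S1]{Lai}, and Mishiba \cite{Mishiba} had proved the algebraic independence of special families. For other recent work on $\cZ$, see \cite{HHLL,IKN} on $\bbF_q$-linear relations and \cite{Tsui} on the coaction.

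\subsection{Main results}

Throughout the paper we put
\[
b=q-1,\qquad D=\theta^q-\theta .
\]
Commas denote concatenation of tuples, $\{\fs\}^i$ is the $i$-fold repetition of $\fs$, and $p\fs=(ps_1,\ldots,ps_r)$. \emph{An entry equal to $0$ is always deleted.} For an integer $s$, let $c(s)\in\{0,\ldots,p-1\}$ be the residue of $-s$ modulo $p$. The \emph{charge} of a tuple is the integer $c(\fs)=c(s_1)+\cdots+c(s_r)$.

\begin{definition}\label{def_atom}
An \emph{atom} is a tuple $(kb,\{q\}^j,l)$ with $0\le k<q$, $j\ge0$ and $1\le l<q$, where $j+l\ne b$ if $k=0$. Let $\gamma$ be the atom with $k=l=q-q/p$ and $j=q/p-1$. For $\kappa=qi+k$ with $i\ge0$ and $0\le k<q$, let $\cW_\kappa$ consist of the tuples
\[
(\fa_1,\ldots,\fa_r,\{\gamma\}^i,kb),
\]
where $r\ge0$, the $\fa_1,\ldots,\fa_r$ are atoms, and $\fa_r\ne\gamma$ if $r>0$.
\end{definition}

\begin{definition}\label{def_block}
A \emph{block} is a tuple of one of the following two kinds.
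\begin{itemize}
\item[(I)] $(p\fu,\,a,\,kb)$, where $\fu\in[q]^\bullet$, $a\in\{1,\ldots,pb\}\cup\{pq\}$, $k\ge0$ and $0<c(a)+k<p$, and where $b\nmid a$ if $k=0$.
\item[(II)] $(p\fu,\,pa,\,r,\,(k+pj)b)$, where $1\le r\le k<p$, $0\le j<q$, $\fu\in\cW_\kappa$ for some $\kappa\ge0$, and $a>j+(q^2-q+1)\kappa$.
\end{itemize}
We put $B<B^*$ if $c(B)>c(B^*)$, or if $c(B)=c(B^*)$ and $\wt(B)<\wt(B^*)$. Remaining ties are broken in any fixed way.
\end{definition}

Recall that a nonempty word in an ordered alphabet is \emph{Lyndon} if it is lexicographically strictly smaller than each of its nontrivial rotations. Define
\[
\cG=\{(q-1)\}\cup\Big\{\{(B_r,\ldots,B_1)\}^{p^i}:\ i\ge0,\ B_1\cdots B_r\text{ is a Lyndon word in blocks}\Big\}.
\]
We regard $\cW_\kappa$, the blocks and $\cG$ as families indexed by the data defining them. The next theorem implies that no tuple occurs twice in $\cG$. It answers Lai's question for every $q$.

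\begin{theorem}\label{thm_main}
The values $\zeta_A(\fs)$, $\fs\in\cG$, are algebraically independent over $K$ and generate the $K$-algebra $\cZ$. Exactly $a_n$ of them have weight $n$. Those of weight at most $w$ freely generate $K[\zeta_A(\fs):\wt(\fs)\le w]$.
\end{theorem}

The first elements of $\cG$ for $q=2$ and $q=3$ are as follows.
\begin{center}
\begin{tabular}{c|l|l}
weight & $q=2$ & $q=3$\\ \hline
1 & $(1)$ & $(1)$\\
2 & none & $(2)$\\
3 & $(2,1)$ & $(1,1,1)$\\
4 & $(2,1,1)$ & $(2,2),\ (3,1)$\\
5 & $(4,1),\ (2,2,1)$ & $(5),\ (3,2),\ (2,2,1),\ (3,1,1)$\\
6 & $(4,1,1),\ (2,1,2,1)$ & $(5,1),\ (3,1,2),\ (3,2,1),\ (2,2,1,1),\ (3,1,1,1)$
\end{tabular}
\end{center}

In weights prime to $p$, the direct analogue of Brown's description also works.

\begin{theorem}\label{thm_prime}
Order $\{1,\ldots,q\}$ in any way that makes $q$ the smallest letter. In any set of weights $n$ prime to $p$, replace the tuples of weight $n$ in $\cG$ by the Lyndon words of weight $n$ in this alphabet. Then Theorem \ref{thm_main} remains true.
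\end{theorem}

\begin{remark}
The identity $\zeta_A(p)=\zeta_A(1)^p$ shows that the hypothesis $p\nmid n$ cannot be dropped. In weights divisible by $p$ our generators need not be Todd--Thakur values, and we do not give a closed description of a polynomial basis inside the Todd--Thakur basis.
\end{remark}

Here is the plan of the proof. By \eqref{eq_hilbert}, it is enough to show that our values generate $\cZ$ and to count them. Section \ref{sec_sums} writes MZVs as iterated sums of sequences, which we call letters. A letter that is a difference can be removed by summation by parts. Section \ref{sec_atoms} establishes the property of $\cW_\kappa$ needed for blocks of kind (II). Section \ref{sec_blocks} attaches one letter to each block and shows that these letters span, modulo differences, all the letters that occur. Section \ref{sec_basis} shows that our order on blocks makes the passage from MZVs to these letters triangular, and then applies Radford's theorem on shuffles.

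\section{Truncated sums}\label{sec_sums}

This section fixes the notation for sequences and collects the facts on power sums and shuffles that we use.

\subsection{Notation}

We compute with sequences $u:\bbZ_{\ge0}\to K$, each carrying a prescribed weight. Formally, we work in the graded ring $\bigoplus_{w\ge0}K^{\bbZ_{\ge0}}$ with the pointwise product. All subspaces are graded, and elements are tacitly homogeneous. Put
\[
u'(n)=u(n+1),\qquad \dd u=u'-u,\qquad (\sint u)(n)=\sum_{m<n}u(m).
\]
These operations preserve weights. Let $x(n)=1/\ell_n$, of weight $1$, and put
\[
y=x^b,\qquad f=\sint y,\qquad g=-Dxf .
\]
Thus $f'=f+y$. Define strict and weak iterated sums by $I(\emptyset)=J(\emptyset)=1$ and
\[
I(\omega_1,\ldots,\omega_r)=\sint\big(\omega_1\,I(\omega_2,\ldots,\omega_r)\big),\qquad
J(\omega_1,\ldots,\omega_r)=\sint\big(\omega_1\,J(\omega_2,\ldots,\omega_r)'\big).
\]
The $\omega_i$ are the \emph{letters}. A product of two sums $I$ is the sum over all shuffles of their letters, plus shorter sums in which some pairs of letters, one from each factor, are merged into their products. The same holds for $J$, with signs on the shorter sums.

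Let $R$ be the localization of $A$ at $(\theta)$; it has uniformizer $D$. Let $\cF_R$ be the $R$-span of the $I(x^{s_1},\ldots,x^{s_r})$ for all tuples $\fs$, or equivalently of the $J(x^{s_1},\ldots,x^{s_r})$. It is a ring. From the recursive definitions we get
\[
\cE_R:=\cF_R[x]=\cF_R'[x].
\]
Moreover, $\dd$ and $\sint$ are inverse bijections between the positive-weight part of $\cF_R$ and $x\cE_R$. So iterated sums with letters in $x\cE_R$ lie in $\cF_R$. These $R$-modules are finitely generated in each weight, and we apply Nakayama's lemma one weight at a time. We write $\cF$ and $\cE$ for the $K$-spans of $\cF_R$ and $\cE_R$. By Theorem \ref{thm_linear},
\[
\ev:\cF\longrightarrow\cZ,\qquad T\longmapsto\lim_{n\to\infty}T(n),
\]
is a surjective homomorphism of graded algebras.

\begin{lemma}[summation by parts]\label{lem_parts}
For $v\in\cF$ of positive weight,
\begin{align}
I(\ldots,\omega,\dd v,\eta,\ldots)&=I(\ldots,\omega v,\eta,\ldots)-I(\ldots,\omega,v'\eta,\ldots),\label{eq_partsI}\\
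J(\ldots,\omega,\dd v,\eta,\ldots)&=J(\ldots,\omega v',\eta,\ldots)-J(\ldots,\omega,v\eta,\ldots).\label{eq_partsJ}
\end{align}
If $\eta$ is absent, the second terms are omitted. If $\omega$ is absent, the first terms are $vI(\eta,\ldots)$ and $vJ(\eta,\ldots)$. Furthermore,
\begin{equation}\label{eq_interval}
I(\ldots,\omega,\tau_1,\ldots,\tau_m,\eta,\ldots)=\sum_{i=0}^m(-1)^{m-i}I\big(\ldots,\omega I(\tau_1,\ldots,\tau_i),\,J(\tau_m,\ldots,\tau_{i+1})'\eta,\ldots\big),
\end{equation}
where $I(\tau_1,\ldots,\tau_i)$ becomes an outside factor if $\omega$ is absent.
\end{lemma}

\begin{proof}
The first two formulas come from $\dd(vT)=T\,\dd v+v'\,\dd T=T'\,\dd v+v\,\dd T$. For the third, fix the summation variables $N>n$ of $\omega$ and $\eta$. The range $N>n_1>\cdots>n_m>n$ is the range $N>n_1>\cdots>n_m\ge0$ minus its part with $n_m\le n$. In that part, remove the condition $n_{m-1}>n_m$ in the same way, and continue.
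\end{proof}

\subsection{Power sums}

Let $S(a)$ be the sequence of weight $a$ whose $n$-th term is $\sum h^{-a}$, taken over the monic $h$ of degree $n$. Then $S(pa)=S(a)^p$, and $\zeta_A(\fs)$ is the limit of $I(S(s_1),\ldots,S(s_r))$. Put $P_0=1$ and $P_m=\sint S(mb)$ for $m\ge1$. The next lemma is a consequence of Carlitz's classical formulas. Part (a) is Thakur's fundamental relation \cite{Thakur2009}; together with \eqref{eq_partsI} it gives the carry relations of \cite{IKN}.

\begin{lemma}\label{lem_power}
\begin{itemize}
\item[(a)] We have $g'=x^q$ and $g\in\cF_R$. The elements $x,f$ are algebraically independent over $K$.
\item[(b)] We have $S(a)\in xR[x,f]$, and $S(a)\equiv\sum_{0\le l<a/b}\binom{-a}{l}x^{a-lb}f^l$ modulo $DR[x,f]$.
\item[(c)] If $a\le pq$, then $S(a)=\sum_{0\le l<a/q}\binom{c(a)}{l}x^{a-lb}f^l$. In particular, $S(a)=x^a$ for $a\le q$.
\item[(d)] Let $m<pq$, let $k\in\{0,\ldots,p-1\}$ be its residue modulo $p$, and put $\mu=-1/(1+D^b)$. Then, summing over $0\le l\le m/(q+1)$,
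\[
P_m=\sum_l\binom kl\mu^lf^{m-l}(f-D^by)^l,\qquad P_m'=\sum_l\binom kl\mu^l(f')^{m-lq}f^{lq}.
\]
In particular, $S(mb)=\dd(f^m)$ for $1\le m\le q$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D_0=1$ and $D_i=(\theta^{q^i}-\theta)D_{i-1}^q$. Carlitz \cite{Carlitz} (see also \cite[\S2.5]{Thakur2004}) proved that
\[
\varepsilon_n(z):=z\prod_{\substack{0\ne h\in A\\ \deg h<n}}\Big(1-\frac zh\Big)=\sum_{i=0}^n\frac{\ell_n}{D_i\ell_{n-i}^{q^i}}z^{q^i},\qquad \varepsilon_n(\theta^n)=\ell_n .
\]
Comparing roots gives $\varepsilon_{n+1}=\varepsilon_n-y(n)\varepsilon_n^q$. Write $\varepsilon=\sum_i(-1)^i\alpha_iz^{q^i}$, where the $\alpha_i$ are sequences. For $i\ge1$ we obtain
\[
\alpha_i'=\alpha_i+y\alpha_{i-1}^q,\qquad (\theta^{q^i}-\theta)x'\alpha_i'=-x^q\alpha_{i-1}^q .
\]
Taking $i=1$ gives $\alpha_1=f$ and $g'=x^q$. Hence $g=\sint(x^q+Dxf)\in\cF_R$. Also $(f/y)(n)=-(\theta-\theta^{q^n})^q/D$ takes infinitely many values, so there is no homogeneous relation between $x$ and $f$. This proves (a). The two recurrences now give
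\begin{equation}\label{eq_alpha}
\alpha_i'=\frac{D}{\theta^{q^i}-\theta}f'\alpha_{i-1}^q,\qquad
\alpha_i=\Big(\frac{D}{\theta^{q^i}-\theta}f'-y\Big)\alpha_{i-1}^q .
\end{equation}
The logarithmic derivatives of $\varepsilon_n-\ell_n$ and of $\varepsilon_n$ yield
\begin{equation}\label{eq_gen}
\sum_{a\ge1}S(a)z^{a-1}=\frac{x}{1-x\varepsilon},\qquad \sum_{m\ge0}P_mz^{mb}=\frac z\varepsilon .
\end{equation}

Since $\theta^{q^i}-\theta=D+D^q+\cdots+D^{q^{i-1}}$, Equation \eqref{eq_alpha} shows that $\alpha_i\in R[x,f]$ and $\alpha_i\equiv f\alpha_{i-1}^q$ modulo $D$. So, modulo $D$, we have $z=\varepsilon+f\varepsilon^q$ and $dz=d\varepsilon$. A change of variable in the residue shows that $S(a)$ is congruent to the coefficient of $\varepsilon^{a-1}$ in $x(1-x\varepsilon)^{-1}(1+f\varepsilon^b)^{-a}$. This is (b).

For (c), we may replace $\varepsilon$ by $z-fz^q$ in \eqref{eq_gen}. The coefficient of $x^{a-lb}f^l$ is then $(-1)^l\binom{a-1-lb}{l}$ for $lq<a$. As $l<p$, this equals $\binom{-a}{l}=\binom{c(a)}{l}$ in $\bbF_p$.

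For (d), we may replace $\varepsilon$ by $z-fz^q+\alpha_2z^{q^2}$. Thus $P_m=\sum_l\binom{m-lq}{l}f^{m-l(q+1)}(-\alpha_2)^l$. Again $l<p$, so the binomial coefficient is $\binom kl$. Finally, \eqref{eq_alpha} gives $-\alpha_2=\mu f^q(f-D^by)$ and $-\alpha_2'=\mu f'f^q$.
\end{proof}

Note that $\ev(g)=0$. For a tuple $\fu=(u_1,\ldots,u_m)$, define
\[
\fu^\star=J\big(S(u_m),\ldots,S(u_1)\big)\in\cF_R .
\]
Then $(p\fu)^\star=(\fu^\star)^p$. Since $x^q=g'$, we have $x\cE_R=\sum_{l=1}^qx^l\cF_R'$. Induction on the weight gives
\begin{equation}\label{eq_starspan}
\cF_R=\Span_R\{\fu^\star:\fu\in[q]^\bullet\}.
\end{equation}

\subsection{Lyndon words}

Call a word \emph{$p$-Lyndon} if it is the $p^i$-fold repetition of a Lyndon word for some $i\ge0$. Their role as generators of shuffle algebras in characteristic $p$ is due to Radford \cite{Radford}; see also \cite{GX}. We use the following form of his result.

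\begin{lemma}[Radford]\label{lem_Radford}
Let $\bw$ be a nonempty word that is not $p$-Lyndon. Then $\bw=\bu\bv$, with $\bu,\bv$ nonempty, in such a way that $\bw$ is the largest shuffle of $\bu$ and $\bv$ and occurs in $\bu\sh\bv$ with multiplicity prime to $p$.
\end{lemma}

\begin{proof}
Write $\bw=L_1^{m_1}\cdots L_k^{m_k}$ with Lyndon words $L_1>\cdots>L_k$. By \cite[Theorem 6.1]{Reutenauer}, the shuffle product $\Pi_\bw$ of the elements $L_i^{\sh m_i}/m_i!$ equals $\bw$ plus a nonnegative integral combination of smaller words. If $k\ge2$, take $\bu=L_1^{m_1}$; then $\Pi_\bu\sh\Pi_\bv=\Pi_\bw$. If $k=1$, take $\bu=L_1^i$ with $0<i<m_1$ and $p\nmid\binom{m_1}{i}$; then $\Pi_\bu\sh\Pi_\bv=\binom{m_1}{i}\Pi_\bw$. For a fixed interleaving pattern, decreasing one of the two words decreases the result. So only $\bu\sh\bv$ contributes to the coefficient of $\bw$.
\end{proof}

\section{Atoms}\label{sec_atoms}

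Let $W_{\le\kappa}$ be the $K$-span of the $\fu^\star$ with $\fu\in\cW_0\cup\cdots\cup\cW_\kappa$. In this section we show that $W_{\le\kappa}$ spans $\cF$ modulo $f^{\kappa+1}$ and $g$, and then we refine this statement so that $g$ is no longer ignored.

\subsection{Spanning modulo a power of $f$}

Put $\phi=\sint yf^b\in\cF_R$. Applying $\dd$ shows that $f^q-g^b=D^b\phi$, and hence
\begin{equation}\label{eq_phi}
f^q=g^b+D^b\phi=D^b\phi'.
\end{equation}
Let $\cL_{-1}=D\cF_R$. For $r\ge0$, let $\cL_r$ be the sum of $D\cF_R$ and the $R[f,g]$-span of the sums $J$ with at most $r$ letters, all in $xR[x,f]$. To the atom $\fa=(kb,\{q\}^j,l)$ attach the letter
\[
\eta_\fa=x^{qj+l}(f')^k .
\]
These are the monomials $x^a(f')^k$ with $q\nmid a$ and $k<q$, other than $y,\ldots,y^{q-1}$. In particular $\eta_\gamma=y^{q/p}(f')^{q-q/p}$, of weight $qb$. For a word $\bw=\fa_1\cdots\fa_r$ in atoms, write $\langle\bw\rangle=J(\eta_{\fa_1},\ldots,\eta_{\fa_r})$, and extend this notation $\bbF_q$-linearly.

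By \eqref{eq_partsJ} and \eqref{eq_phi}, a sum $J$ with $r$ letters in $xR[x,f]$ lies in $\cL_{r-1}$ as soon as one letter lies in
\[
N=DxR[x,f]+f^qxR[x,f]+\dd\big(R[f,g]\big).
\]
The $\eta_\fa$ span $xR[x,f]/N$. Indeed, the $x^a(f')^k$ with $k<q$ do so. Among these, $x^{qj}(f')^k\equiv\dd(g^jf^k)$ modulo $D$. For $0<k<q$, the element $\dd(f^k)=(f')^k-(f'-y)^k$ expresses $y^k$ through the $\eta_\fa$ of weight $kb$. Consequently,
\begin{equation}\label{eq_Lr}
\cL_r\subset\Span_R\{f^k\langle\bw\rangle:\ 0\le k<q,\ \bw\text{ has length}\le r\}+D\cF_R+g\cF_R .
\end{equation}

Call $T\in\cF_R$ \emph{$i$-regular} if $T\equiv\langle\Theta\rangle$ modulo $\cL_{i-1}$, where $\Theta$ is an $\bbF_q$-combination of words of length $i$ in which $\gamma^i$ has a nonzero coefficient. The product of an $i$-regular and a $j$-regular element is $(i+j)$-regular when $p\nmid\binom{i+j}{i}$.

\begin{lemma}\label{lem_divided}
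For each $i\ge0$ there is an $i$-regular element $F_i\in Kf^{qi}+gK[f,g]$ of weight $qbi$.
\end{lemma}

\begin{proof}
Define $\Phi_0=f$, and define $\Phi_{n+1}$ by $\Phi_{n+1}(0)=0$ and $\Phi_{n+1}'=\Phi_n^q$. We claim that
\begin{equation}\label{eq_Phi}
\dd\Phi_n\in K^\times\, y\,(\Phi_0\cdots\Phi_{n-1})^b,\qquad \Phi_n\in f^{q^n}+gK[f,g].
\end{equation}
This is clear for $n=0$. If it holds for $n$, then $(\dd\Phi_{n+1})'=(\dd\Phi_n)^q$ is a nonzero scalar multiple of $\big((g\Phi_1\cdots\Phi_n)^b\big)'$. Both $\dd\Phi_{n+1}$ and $g$ vanish at $0$, so we may remove the primes. Since $g^b=D^by\Phi_0^b$ and $\Phi_{n+1}=\Phi_n^q-\dd\Phi_{n+1}$, the claim follows for $n+1$.

For $s=e(n-1)+h$ with $n\ge1$ and $0\le h<e$, let $\phi_s$ be a nonzero scalar multiple of $\Phi_n^{p^h}$. Raise \eqref{eq_Phi} to the power $p^h$ and use
\[
\Phi_m^{bp^h}=\Phi_m^{q-p^h}(\Phi_{m+1}')^{p^h-1}.
\]
After expanding the exponents in base $p$, we see that the scalars can be chosen successively so that
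\[
\dd\phi_s=y^{p^h}f^{q-p^h}\prod_{t<s}\widetilde\phi_t^{\,p-1},
\]
where each $\widetilde\phi_t$ is $\phi_t$ or $\phi_t'$. By induction, $\phi_s\in\cF_R$.

We show by induction that $\phi_s$ is $p^s$-regular. Since $J(\omega_1,\ldots)=J(\omega_1,\ldots)'-\omega_1J(\omega_2,\ldots)'$, an $i$-regular $T$ satisfies $T\equiv T'$ modulo $R[x,f]\cL_{i-1}'$. Also $\sint\big(xR[x,f]\cL_r'\big)\subset\cL_{r+1}$. Therefore
\[
\phi_s\equiv\sint y^{p^h}f^{q-p^h}\Big(\prod_{t<s}\phi_t^{p-1}\Big)'\pmod{\cL_{p^s-1}}.
\]
The product is $(p^s-1)$-regular by Lucas' theorem. Moreover,
\[
y^{p^h}f^{q-p^h}=y^{p^h}(f'-y)^{q-p^h}=\sum_{0<j\le q,\ p^h\mid j}y^j(f')^{q-j}.
\]
The term $j=q$ lies in $N$. The others are letters of distinct atoms, and the term $j=q/p$ is $\eta_\gamma$. So $\phi_s$ is $p^s$-regular. For $i=\sum_si_sp^s$ in base $p$, take $F_i=\prod_s\phi_s^{i_s}$.
\end{proof}

\begin{lemma}\label{lem_modg}
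For every $\kappa\ge0$, we have $\cF=W_{\le\kappa}+f^{\kappa+1}\cF+g\cF$.
\end{lemma}

\begin{proof}
Order the atoms so that $\gamma$ is the largest and the others are in order of weight. Fix a total weight. Order the expressions $f^k\langle\bw\rangle$ in \eqref{eq_Lr} by the length of $\bw$, then by $k$, and then lexicographically. Put
\[
M=\cF_R\cap(W_{\le\kappa}+f^{\kappa+1}\cF+g\cF).
\]
By Nakayama's lemma, it suffices to show that each $f^k\langle\bw\rangle$ is a combination of smaller expressions modulo $M+D\cF_R$. Write $\bw=\gamma^i\bv$, where $\bv=\fa_r\cdots\fa_1$ does not begin with $\gamma$. By \eqref{eq_Lr}, we may compute modulo $\cL_{i+r-1}$.

Suppose that $qi+k>\kappa$. Then $f^kF_i\langle\bv\rangle\in M$. This element is congruent to $f^k\langle\Theta\sh\bv\rangle$, where $\Theta$ comes from the regularity of $F_i$. The largest word in $\Theta\sh\bv$ is $\gamma^i\bv$, and its coefficient is that of $\gamma^i$ in $\Theta$. This gives the required relation.

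Suppose that $qi+k\le\kappa$, and put $\fu=(\fa_1,\ldots,\fa_r,\{\gamma\}^i,kb)$. Then $\fu^\star\in M$. The letters of $\fu^\star$ are $\dd(f^k)$, followed by a string $x^l,x^q,\ldots,x^q,\dd(f^m)$ for each atom $(mb,\{q\}^j,l)$ of $\bw$; letters $\dd(f^0)$ are omitted. Modulo $D\cE_R$ we have $x^q\equiv\dd g$ and $g\equiv0$. So, modulo $D\cF_R$, Equation \eqref{eq_partsJ} contracts each string to $x^{qj+l},\dd(f^m)$.

Now remove $\dd(f^k)$ and all these letters $\dd(f^m)$ by \eqref{eq_partsJ}. Choosing the first term every time gives $f^k\langle\bw\rangle$. In any other term, look at the leftmost place where the second term was chosen. If it is the initial $\dd(f^k)$, the exponent $k$ drops to $0$. Otherwise the first letter that differs from those of $\langle\bw\rangle$ is some $x^a$ in place of $\eta_\fa=x^a(f')^m$, with $m>0$. Modulo $N$, the letter $x^a$ is a combination of letters of atoms of weight $a$. None of these atoms is $\gamma$, because either $x^a$ is itself the letter of an atom or $a<qb$. So they are smaller than $\fa$, and the term is a combination of smaller expressions.
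\end{proof}

\subsection{Keeping track of $g$}

Put $E=K[x,f]$ and $V=K[f,g]\subset\cF$, so that $V'=K[f',x^q]$. Then
\[
E=V'\oplus H,\qquad H=\bigoplus_{l=1}^{q-1}x^lV' .
\]
Since $\dd(g^jf^k)\equiv x^{qj}(f')^k$ modulo $D$ for $j\ge1$, these differences and the monomials $x^a(f')^k$ with $q\nmid a$ form an $R$-basis of $xR[x,f]$. Hence $xE=H\oplus\dd(gV)$, and for each $\kappa\ge0$ there is an element $v_\kappa\in f^\kappa+gR[f,g]$ of weight $\kappa b$ with $\dd v_\kappa\in H$.

The $V'$-component of $v_\kappa$ is $v_\kappa'$. If $\kappa=qi+k$ with $0\le k<q$, then $v_\kappa\equiv f^{qi}(f'-y)^k$ modulo $D$, and $f^q\in V'$. Therefore
\begin{equation}\label{eq_vk}
v_\kappa'\equiv f^{qi}(f')^k\pmod{DR[x,f]}.
\end{equation}

Let $\fm_n$ be the ideal of $\cF$ generated by the elements of $V$ of weight at least $n$. Let $\fn_n$ be the ideal of $\cE$ generated by the elements of $E$ of weight at least $n$. Both vanish in weights below $n$, and $\fm_n+\fm_n'\subset\fn_n$.

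\begin{lemma}\label{lem_lift}
For every $\kappa\ge0$, we have $v_\kappa\cF\subset W_{\le\kappa}+\fm_{\kappa b+1}$.
\end{lemma}

\begin{proof}
Put $W=K+\sint(H\cF')$. By \eqref{eq_starspan}, it is spanned by the $\fu^\star$ for Todd--Thakur tuples $\fu$. It contains $W_{\le\kappa}$, since $x^l$ and $\dd(f^l)$ lie in $H$ for $0<l<q$.

We first show, by descending induction on $n\ge1$ in each weight, that
\[
\sint(x\fn_{n-1})\subset W+(g\cF\cap\fm_n).
\]
The space $x\fn_{n-1}$ is spanned by elements $\omega T'$, with $T\in\cF$ and $\omega\in xE$ of weight at least $n$. If $\omega\in H$, then $\sint\omega T'\in W$. If $\omega=\dd v$ with $v\in gV$, then $\sint\omega T'=vT-\sint v\,\dd T$, where $vT\in g\cF\cap\fm_n$ and $v\,\dd T\in x\fn_n$. This proves the inclusion. Applying it to $\dd(v_kT)=T'\,\dd v_k+v_k\,\dd T$ gives
\begin{equation}\label{eq_vkW}
v_k\cF\subset W+(g\cF\cap\fm_{kb+1}),\qquad k\ge0.
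\end{equation}

Modulo $g\cF$, the ideal $\fm_n$ is the sum of the $v_k\cF$ with $kb\ge n$. So \eqref{eq_vkW} implies $\fm_n\subset(W\cap\fm_n)+g\cF$. For $n=0$ this says that $\cF=W+g\cF$, so $\ev$ maps $W$ onto $\cZ$. By Theorem \ref{thm_linear} and a count of dimensions, $\ev$ is injective on $W$. Thus $W\cap g\cF=0$, and consequently
\[
W\cap(\fm_n+g\cF)\subset\fm_n .
\]
With Lemma \ref{lem_modg}, this gives $W\subset W_{\le\kappa}+\fm_{(\kappa+1)b}$. Now use \eqref{eq_vkW} with $k=\kappa$.
\end{proof}

\section{Blocks}\label{sec_blocks}

The aim of this section is Theorem \ref{thm_letters}, the spanning statement for single letters. We begin with the lemma that explains the inequality in Definition \ref{def_block}(II).

\begin{lemma}\label{lem_cone}
The space $\cE/\cF$ is spanned over $K$ by the elements
\[
f^jS(a)(\fu^\star)',\qquad 0\le j<q,\quad \kappa\ge0,\quad \fu\in\cW_\kappa,\quad a>j+(q^2-q+1)\kappa .
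\]
\end{lemma}

\begin{proof}
Let $E_n$ and $V_n$ be the weight-$n$ parts of $E$ and $V$, and put $U=f/y$. Then $E_n$ has the basis $x^nU^l$ with $0\le l\le n/b$, and $V_n$ is spanned by the basis elements with $l\ge n/q$. Division by $x^n$ identifies $E_n/V_n$ with $K[U]/(U^m)$, where $m=\lceil n/q\rceil$. We claim that this space has the basis
\[
\pi_{j,\kappa}=f^jS(a)v_\kappa',\qquad a=n-(j+\kappa)b,\quad 0\le j<q,\quad \kappa\ge0,\quad j+q\kappa<n/q .
\]
The last inequality is equivalent to $a>j+(q^2-q+1)\kappa$.

It suffices to prove the claim modulo $D$. Write $\kappa=qi+k$ with $0\le k<q$. By Lemma \ref{lem_power}(b), $S(a)/x^a$ is congruent to the series $(1+U)^{-a}$ with the terms of degree at least $a/b$ removed. By \eqref{eq_vk}, restoring these terms changes $\pi_{j,\kappa}/x^n$ only in degrees at least $j+qi+a/b=n/b-k$. This exceeds $n/q$, because $n>q^2\kappa$. Hence, in $\bbF_q[U]/(U^m)$,
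\begin{align*}
\pi_{j,\kappa}/x^n&=U^{j+qi}(1+U)^{k-a}\\
&=(1+U)^{jb-n}\,U^j\cdot(U^q)^i(1+U^q)^{\kappa-i}.
\end{align*}
The factor $(U^q)^i(1+U^q)^{\kappa-i}$ is monic of degree $\kappa$ in $U^q$. For fixed $j$, the index $\kappa$ runs over an initial segment of $\bbZ_{\ge0}$, so we may replace this factor by $U^{q\kappa}$ without changing the span. The resulting elements have $U$-adic orders $j+q\kappa$, which are exactly $0,1,\ldots,m-1$. The claim follows.

Let $Y$ be the sum of $\cF$ and the span of the elements in the statement. The space $\fn_n/\fn_{n+1}$ is spanned by the products $\pi T\equiv\pi T'$ with $\pi\in E_n$ and $T\in\cF$. If $\pi\in V_n$, then $\pi T\in\cF$. If $\pi=\pi_{j,\kappa}$, then Lemma \ref{lem_lift} gives
\[
\pi T'=f^jS(a)(v_\kappa T)'\in f^jS(a)W_{\le\kappa}'+\fn_{n+1}\subset Y+\fn_{n+1}.
\]
Thus $\fn_n\subset Y+\fn_{n+1}$ for all $n\ge0$, and so $\cE=\fn_0=Y$.
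\end{proof}

Write $\cE^{(p)}$ and $\cF^{(p)}$ for the $K$-spans of the $p$-th powers of elements of $\cE$ and $\cF$. Define the $R$-spans $\cE_R^{(p)}$ and $\cF_R^{(p)}$ in the same way. For $t\ge0$, put
\[
\cE[t]=\sum_{\substack{a\ge0,\ k\ge0\\ c(a)+c(kb)\le t}}x^af^k\cE^{(p)},\qquad
\Omega[t]=\sum_{\substack{a\ge1,\ k\ge0\\ c(a)+c(kb)\le t}}x^af^k\cE^{(p)} .
\]
Here $c(kb)$ is the residue of $k$ modulo $p$. As $c$ is subadditive, we have $\cE[t]\cE[u]\subset\cE[t+u]$ and $\cE[t]\Omega[u]\subset\Omega[t+u]$. The elements $y,f,f'$ lie in $\cE[1]$. By Lemma \ref{lem_power}, $P_m$ and $P_m'$ lie in $\cE[c(mb)]$ for $m<pq$. Inspecting the monomials in that lemma, and using $S(pa)=S(a)^p$, we also get
\begin{equation}\label{eq_entries}
S(s)\in\Omega[c(s)]\quad\text{for every entry $s$ of a block}.
\end{equation}
Put $\cZ_{>0}=\bigoplus_{w>0}\cZ_w$. Let $\cV[t]$ be the space of $v\in\cF$ of positive weight such that
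\[
v,v'\in\cE[t]\qquad\text{and}\qquad \ev(v)\in\cZ_{>0}\cZ_{>0}+K\zeta_A(b).
\]

Every block can be written as $B=(p\fu,a,mb)$. For kind (II), the tuple $\fu$ now includes the next entry of Definition \ref{def_block}, and $a$ stands for $r$. Define
\begin{equation}\label{eq_omega}
\omega_B=(-1)^{\dep(\fu)}\big((\fu^\star)'\big)^p\,S(a)\,P_m\in\Omega[c(B)].
\end{equation}

\begin{theorem}\label{thm_letters}
We have $\Omega[0]\subset\dd\cV[0]$. For $t\ge1$,
\begin{equation}\label{eq_letters}
\Omega[t]\subset\Span_K\{\omega_B:c(B)=t\}+\dd\cV[t]+\Omega[t-1].
\end{equation}
\end{theorem}

\begin{proof}
The space $\Omega[0]$ is spanned by the $\omega^p=\dd\big((\sint\omega)^p\big)$ with $\omega\in x\cE$, which gives the first assertion. For $t>2p-2$ we have $\Omega[t]=\Omega[t-1]$. Two cases remain.

\medskip
\noindent\emph{Case $0<t<p$.} Let $M$ be the $\cE_R^{(p)}$-module generated by the $x^af^k$ with $a\ge1$, $k\ge0$ and $c(a)+k=t$. Then $\Omega[t]=KM+\Omega[t-1]$. Put $\cT=(\cF_R^{(p)})'$. We have $\cE_R^{(p)}=\cT[x^p]$, and $x^{pq}=(g^p)'$ lies in the positive-weight part $\cT_{>0}$. Let $M_0$ be the $R$-span of the $\omega_B$ of charge $t$. By \eqref{eq_starspan}, it is the $\cT$-module generated by the $S(a)f^k$ with $c(a)+k=t$ and $(a,k)$ as in Definition \ref{def_block}(I). We claim that
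\begin{equation}\label{eq_M}
M=M_0+\cT\,\dd(f^t)+\sum_{j=1}^t\cT x^{q(p-j)}(f')^t .
\end{equation}

By induction on the weight, it suffices to check this modulo $\cT_{>0}M$, where the generators $x^af^k$ with $a>pq$ vanish. The generators with $a\le pb$ or $a=pq$ lie in the right-hand side, by Lemma \ref{lem_power}(c) and induction on $a$. Here $\dd(f^t)=S(tb)$ supplies the one excluded pair $(a,k)=(tb,0)$. The remaining generators are $x^{pq-j}f^{t-j}$ with $1\le j\le t$. For these, expand
\[
x^{q(p-j)}(f')^t=\sum_{l=0}^t\binom tl x^{pq-j+(l-j)b}f^{t-l}.
\]
The exponent of $x$ is at most $pq-q\le pb$ when $l<j$. It exceeds $pq$ when $l>j$, because then $j<t\le b$. Since $p\nmid\binom tj$, this proves \eqref{eq_M}.

Now let $T\in\cF_R^{(p)}$ and $1\le j\le t$. Then
\begin{align*}
T'\,\dd(f^t)&=\dd(f^tT)-f^t\,\dd T,\\
T'x^{q(p-j)}(f')^t&=\dd(g^{p-j}f^tT)+(-D)^{p-j}x^{p-j}f^{t-j}\cdot f^pT .
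\end{align*}
Both $f^tT$ and $g^{p-j}f^tT$ belong to $\cV[t]$. The last term of the first line lies in $\sum_{l=1}^q\cT x^{pl}f^t\subset M_0$. The last term of the second line lies in $DM$. Hence $M=M_0+(M\cap\dd\cV[t])+DM$, and Nakayama's lemma gives \eqref{eq_letters}.

\medskip
\noindent\emph{Case $p\le t\le2p-2$.} Let $Y$ be the right-hand side of \eqref{eq_letters}. We must show that $x^rf^k\cE^{(p)}\subset Y$ whenever $1\le r\le k<p$ and $k-r=t-p$. We use induction on $r$.

For $T\in\cF^{(p)}$, put $v=g^rf^{k-r}T=(-D)^rx^rf^kT$. Then $v'=x^{qr}(f')^{k-r}T'\in\Omega[t-p]$ and $v\in\cV[t]$. As $v=v'-\dd v$, we get
\begin{equation}\label{eq_killed}
x^rf^k\cF^{(p)}\subset Y .
\end{equation}
Also $x^ry^lf^{k-l}\cE^{(p)}\subset Y$ for $1\le l\le k$. For $l<r$ this follows from the induction hypothesis, since $x^ry^l=x^{r-l}x^{ql}$. For $l\ge r$ the space lies in $\Omega[t-p]$.

Consider a block $B=(p\fu,pa,r,mb)$ of kind (II), with $m=k+pj$. By Lemma \ref{lem_power}(d), $P_m$ is $f^{pj}$ times a homogeneous polynomial of degree $k$ in $f$ and $y$. The coefficient of $f^k$ in this polynomial is
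\[
\lambda_m=\sum_{0\le l\le m/(q+1)}\binom kl\mu^l .
\]
It is nonzero, because $\mu$ is transcendental over $\bbF_p$. Moreover $((\fu,a)^\star)'=(\fu,a)^\star+S(a)(\fu^\star)'$. The previous paragraph therefore gives
\[
\omega_B\equiv\pm\lambda_m\,x^rf^k\big(f^jS(a)(\fu^\star)'\big)^p\pmod Y .
\]
Since $\omega_B\in Y$, the right-hand side lies in $Y$. Taking $p$-th powers in Lemma \ref{lem_cone} and using \eqref{eq_killed}, we conclude that $x^rf^k\cE^{(p)}\subset Y$.
\end{proof}

\section{The polynomial basis}\label{sec_basis}

We now deduce from Theorem \ref{thm_letters} that $\cG$ indexes a generating set, and we count its elements. This proves the two main theorems.

\subsection{Generation}

Put $Q=\cZ_{>0}/(\cZ_{>0}\cZ_{>0}+K\zeta_A(b))$, and fix a weight. A \emph{bracket} is an expression
\[
[\omega_1|\cdots|\omega_r]=\text{the class of }\ev I(\omega_r,\ldots,\omega_1)\text{ in }Q,
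\]
in which each letter $\omega_i$ is given a \emph{label} $t_i\ge0$ with $\omega_i\in\Omega[t_i]$. Note the reversed order. The charge of the bracket is $\sum t_i$. Let $Q_{<C}$ be the span of the brackets of charge less than $C$. The brackets span $Q$, since the class of every $\LiA(\fs)$ is one.

For $v\in\cV[t]$, Equation \eqref{eq_partsI} becomes
\begin{equation}\label{eq_bracket}
[\cdots|\eta|\dd v|\omega|\cdots]=[\cdots|\eta|v\omega|\cdots]-[\cdots|v'\eta|\omega|\cdots].
\end{equation}
The label of the multiplied letter increases by $t$. A term whose multiplied letter is absent is zero in $Q$. Since $\Omega[0]\subset\dd\cV[0]$, we can use \eqref{eq_bracket} to remove all letters of label $0$. This leaves the other labels unchanged. It also leaves unchanged any letter of positive label that has no neighbour of label $0$.

The \emph{type} of a letter is the pair formed by its label and its weight. Types are ordered like blocks: a larger label gives a smaller type, and for equal labels a smaller weight gives a smaller type. We give $\omega_B$ the label $c(B)$. For a word $\bw=B_1\cdots B_r$ in blocks, put $[\bw]=[\omega_{B_1}|\cdots|\omega_{B_r}]$. We order the finitely many words of our weight by increasing total charge, and then lexicographically.

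\begin{lemma}\label{lem_straight}
Let $[\omega_{B_1}|\cdots|\omega_{B_s}|\eta_1|\cdots|\eta_m]$ be a bracket of charge $C$ with positive labels, where $s\ge0$ and $m\ge1$. Modulo $Q_{<C}$, it is a combination of elements $[\bw]$ of charge $C$, each of which satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\bw$ begins with $B_1\cdots B_{i-1}B$ for some $i\le s$ and some $B<B_i$;
\item[(ii)] $\bw$ begins with $B_1\cdots B_sB$, where the type of $\omega_B$ is at most that of $\eta_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $s+2m$, and expand $\eta_1$ by Theorem \ref{thm_letters}. The part with a smaller label contributes to $Q_{<C}$. A part $\omega_B$ has the type of $\eta_1$. For such a part we are done if $m=1$, and otherwise we apply the case $(s+1,m-1)$.

A part $\dd v$ gives the two terms of \eqref{eq_bracket}. In the first, the letter $v\eta_2$ has a larger label than $\eta_1$, and we apply the case $(s,m-1)$. In the second, the letter $v'\omega_{B_s}$ has a larger label than $\omega_{B_s}$, and the case $(s-1,m)$ gives words satisfying (i).
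\end{proof}

Taking $s=0$ and using induction on $C$, we see that $Q_{<C}$ is spanned by the $[\bw]$ of charge less than $C$. In particular, the $[\bw]$ span $Q$.

\begin{lemma}\label{lem_triangular}
Let $\bw=B_1\cdots B_r$ be a nonempty word in blocks.
\begin{itemize}
\item[(a)] The class of $\zeta_A(B_r,\ldots,B_1)$ is $[\bw]$ plus a combination of elements $[\bv]$ with $\bv<\bw$.
\item[(b)] If $\bw$ is not $p$-Lyndon, then $[\bw]$ is a combination of elements $[\bv]$ with $\bv<\bw$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq_entries}, the class is a bracket of the same charge as $\bw$. We replace the letters coming from $B_1,B_2,\ldots$ successively by $\omega_{B_1},\omega_{B_2},\ldots$. Suppose that this has been done for $s$ blocks, and write $B_{s+1}=(pu_1,\ldots,pu_n,a,mb)$ as in \eqref{eq_omega}. The bracket is now
\[
[\omega_{B_1}|\cdots|\omega_{B_s}|\,\dd P_m\,|\,S(a)\,|\,S(pu_n)|\cdots|S(pu_1)\,|\,\omega\,|\cdots],
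\]
where $\dd P_m$ is omitted if $m=0$. The last entry of every block is prime to $p$. So $\dd P_m$ and $\omega$ have positive labels when they are present.

Remove $\dd P_m$ by \eqref{eq_partsI}. In the first term, $S(a)$ becomes $P_mS(a)$. The second term occurs only for $s>0$, and it has $P_m'\omega_{B_s}$ in position $s$, with a label larger than $c(B_s)$. After removing letters of label $0$, Lemma \ref{lem_straight} expresses it through words smaller than $\bw$.

In the first term, remove the letters $S(pu_i)$ by \eqref{eq_interval}. All the multipliers that appear lie in $\cE^{(p)}$. The summand $i=0$ has $\omega_{B_{s+1}}$ in position $s+1$ and leaves the later letters unchanged, as required. If $\omega$ is absent, the other summands vanish in $Q$. Otherwise, their letter in position $s+1$ has label $c(B_{s+1})$ and weight less than $\wt(B_{s+1})$. This letter is followed by one of positive label, so it survives the removal of letters of label $0$. Lemma \ref{lem_straight} again gives words smaller than $\bw$.

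(b) Write $\bw=\bu\bv$ as in Lemma \ref{lem_Radford}. The product of the iterated sums defining $[\bu]$ and $[\bv]$ gives zero in $Q$. It expands as $[\bu\sh\bv]$ plus brackets with merged letters, all of the charge of $\bw$. In such a bracket, let $\omega_B\omega_{B^*}$ be the first merged letter. Its label exceeds $c(B)$. By Lemma \ref{lem_straight}, the bracket is a combination of words smaller than a shuffle of $\bu$ and $\bv$, namely one obtained by undoing the merges. Now (b) follows from Lemma \ref{lem_Radford}.
\end{proof}

\subsection{Counting}

\begin{lemma}\label{lem_count}
Put $h(X)=(1-X^b)(1-X^q)/\Delta(X)$. The series $\beta(X)=\sum_BX^{\wt(B)}$, taken over all blocks, satisfies
\[
1-\beta(X)=h(X^p)/h(X).
\]
\end{lemma}

\begin{proof}
The generating series $\alpha(X)$ of atoms satisfies
\[
1-\alpha(X)=\frac{1-X^{qb}}{1-X^b}\Big(1-\frac{X+\cdots+X^b}{1-X^q}\Big)=\frac{1-X^{qb}}{h(X)}.
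\]
As $\wt(\gamma)=qb$, the words in atoms that do not end in $\gamma$ have generating series $h(X)$. So $\cW_\kappa$ has generating series $X^{\kappa b}h(X)$.

Put $Z=X^p$. In the sums below, $1\le a\le pq$ and $0\le i,k<p$. Among the pairs $(a,k)$ with $0<c(a)+k<p$, Definition \ref{def_block}(I) omits $(tb,0)$ for $0<t<p$, and $(pq-j,t-j)$ for $1\le j\le t<p$. The latter pair has $a+kb=q(p-j)+tb$. So the blocks of kind (I) contribute a series $\beta_{\mathrm I}$ with
\[
\Delta(Z)\beta_{\mathrm I}=\sum_{0<c(a)+k<p}X^{a+kb}-\sum_{k>0}X^{kb}-\sum_{i+k\ge p}X^{qi+kb}.
\]
For fixed $r$ and $k$, the blocks of kind (II) contribute $X^{r+kb}$ times
\[
h(Z)\frac{Z}{1-Z}\sum_{j=0}^{q-1}\sum_{\kappa\ge0}Z^{qj+q^2\kappa}=\frac{Z+\cdots+Z^b}{\Delta(Z)}.
\]
Since $r+kb=qr+(k-r)b$, their total contribution $\beta_{\mathrm{II}}$ satisfies
\[
\Delta(Z)\beta_{\mathrm{II}}=\sum_{c(a)+k\ge p}X^{a+kb}-\sum_{i>0,\ i+k<p}X^{qi+kb}.
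\]
Finally $\Delta(Z)=1-\sum_{c(a)=0}X^a$. Combining these three identities gives
\[
\Delta(Z)(1-\beta)=\sum_kX^{kb}\Big(\sum_iX^{qi}-\sum_aX^a\Big)=\frac{1-Z^b}{1-X^b}\cdot\frac{1-Z^q}{1-X^q}\,\Delta(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_triangular} and induction on the order of words, $Q$ is spanned by the $\zeta_A(B_r,\ldots,B_1)$ for which $B_1\cdots B_r$ is $p$-Lyndon. Hence the $\zeta_A(\fs)$ with $\fs\in\cG$ span $\cZ_{>0}/\cZ_{>0}\cZ_{>0}$. By induction on the weight, the graded homomorphism
\[
K[X_\fs:\fs\in\cG]\longrightarrow\cZ,\qquad X_\fs\longmapsto\zeta_A(\fs),
\]
is surjective, where $X_\fs$ has weight $\wt(\fs)$.

Unique factorization into Lyndon words gives $\prod_L(1-X^{\wt(L)})^{-1}=(1-\beta(X))^{-1}$, where $L$ runs over the Lyndon words in blocks. By Lemma \ref{lem_count}, the polynomial ring therefore has Hilbert series
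\[
\frac1{1-X^b}\prod_{i\ge0}\frac{1}{1-\beta(X^{p^i})}=\frac1{1-X^b}\prod_{i\ge0}\frac{h(X^{p^i})}{h(X^{p^{i+1}})}=\frac{h(X)}{1-X^b}=\frac{1-X^q}{\Delta(X)} .
\]
By \eqref{eq_hilbert}, this is the Hilbert series of $\cZ$. So the homomorphism is an isomorphism, and there are $a_n$ variables of weight $n$. The last assertion holds because the isomorphism is graded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_prime}]
Let $p\nmid n$. By unique factorization into Lyndon words, there are $a_n$ Lyndon words of weight $n$ in $\{1,\ldots,q\}$. In view of the previous proof, it suffices to show that their MZVs span $\cZ_n$ modulo $\cZ_{>0}\cZ_{>0}$. Let $\Lambda$ be the $R$-span of the $\LiA(\fs)$ of weight $n$ in this quotient.

We have $x^{qj}=\dd(g^j)+(-Dxf)^j$ and $\ev(g)=0$. So \eqref{eq_partsI} gives, in $\Lambda/D\Lambda$,
\begin{equation}\label{eq_modD}
\LiA(\ldots,qj,a,\ldots)=-\LiA(\ldots,qj+a,\ldots),\qquad \LiA(\ldots,qj)=0 .
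\end{equation}
Thus a tuple with an entry divisible by $q$ gives zero or reduces to a tuple of smaller depth. A product of two values $\LiA$ is their shuffle plus terms of smaller depth, and a $p$-Lyndon word of weight $n$ is Lyndon. Apply Lemma \ref{lem_Radford}, with induction on the depth and then on the lexicographic order. It shows that $\Lambda/D\Lambda$ is spanned by the $\LiA(L)$, where $L$ is a Lyndon word in the alphabet $\{a\ge1:q\nmid a\}$, ordered in any way.

Encode the letter $a=qj+l$, with $0<l<q$, as $(\{q\}^j,l)$. No code is a prefix of another, and we order the letters lexicographically by their codes. The code of a Lyndon word $L$ is then a Lyndon word $\fs$ in $\{1,\ldots,q\}$. Indeed, since $q$ is the smallest letter, a smallest rotation of $\fs$ cannot end in $q$, so it comes from a rotation of $L$. By \eqref{eq_modD} and Lemma \ref{lem_power}(c), $\LiA(L)=\pm\LiA(\fs)=\pm\zeta_A(\fs)$ in $\Lambda/D\Lambda$. Nakayama's lemma completes the proof.
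\end{proof}

\end{document}
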